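# Mean payoff of linear dynamical systems for o-minimal weights with logarithmic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aghamov, Baier, Karimov, Ouaknine and Piribauer proved that the mean payoff of a bounded o-minimal weight along an orbit of a linear dynamical system equals an integral over a torus. We extend this to unbounded weights with logarithmic singularities along arbitrary algebraic hypersurfaces, in every dimension. We also determine the product of the first $N$ terms of any non-degenerate algebraic linear recurrence up to a factor $e^{o(N)}$, and show that existence of the mean payoff is decidable for polynomial-plus-logarithmic weights. The main new ingredient is a power-saving bound, uniform in the coefficients, on the number of integers at which an exponential polynomial is very small.

## 1. Introduction

### 1.1 Setting

Let $M\in\mathbb R^{d\times d}$, $x_0\in\mathbb R^d$ and $x_n=M^nx_0$. The *mean payoff* of $w:\mathbb R^d\to\mathbb R$ is
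$$\mathrm{MP}(w)=\lim_{N\to\infty}\frac1N\sum_{n<N}w(x_n).$$
We say that it *exists* if the limit exists and is finite. This forces $w(x_n)=o(n)$.

Write $\mathbf e(t)=e^{2\pi it}$. The numbers $\lambda/|\lambda|$, for the nonzero eigenvalues $\lambda$ of $M$, generate a group. It is the product of a finite cyclic group, of order $R$ say, and a free abelian group with basis $\mathbf e(\theta_1),\dots,\mathbf e(\theta_m)$. Thus $1,\theta_1,\dots,\theta_m$ are linearly independent over $\mathbb Q$, and $\lambda=|\lambda|\zeta_\lambda\mathbf e(k_\lambda\cdot\theta)$ with $\zeta_\lambda^R=1$ and $k_\lambda\in\mathbb Z^m$.

For $n\ge d$ we have $x_n=\sum_\lambda p_\lambda(n)\lambda^n$ with vector polynomials $p_\lambda$. For $0\le r<R$ and $z\in[0,1)^m$ put
$$X_r(t,z)=\operatorname{Re}\sum_\lambda p_\lambda(t)|\lambda|^t\zeta_\lambda^r\,\mathbf e(k_\lambda\cdot z).$$
Then $x_n=X_r(n,\{n\theta\})$ whenever $n\ge d$ and $n\equiv r\pmod R$. If $m=0$, the torus is a point of mass one.

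*Definable* means definable, with parameters, in a fixed o-minimal expansion of the real field containing $\exp$ and the restrictions of $\sin$ and $\cos$ to $[0,2\pi]$. For definable $w$, the monotonicity theorem shows that
$$f_r(z)=\lim_{t\to\infty}w(X_r(t,z))\in[-\infty,\infty]$$
exists for every $z$. When the $f_r$ are integrable, the *space average* of $w$ is
$$I(w)=\frac1R\sum_{r=0}^{R-1}\int_{[0,1)^m}f_r(z)\,dz.$$

A nonzero *exponential polynomial* is a function $u(n)=\sum_jp_j(n)\lambda_j^n$ with distinct bases $\lambda_j\in\mathbb C^\times$ and nonzero polynomials $p_j$. It is *non-degenerate* if no ratio of distinct bases is a root of unity. We put
$$\rho_u=\max_j|\lambda_j|,\qquad \kappa_u=\max\{\deg p_j:|\lambda_j|=\rho_u\},\qquad G_u(n)=n^{\kappa_u}\rho_u^n.$$

### 1.2 Previous results

The main theorem of Aghamov, Baier, Karimov, Ouaknine and Piribauer [1] says that $\mathrm{MP}(w)=I(w)$ for rational $M,x_0$ and **bounded** definable $w$. They also treat polynomial weights, and continuous weights on bounded orbits. Indicator functions of semialgebraic sets had been treated by Kelmendi [2]. To my knowledge these are the strongest general results on the mean payoff. None of them covers a weight that blows up on a hypersurface which the orbit keeps approaching.

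That case is a Diophantine problem, whose model is the average of $\log|u(n)|$ for a linear recurrence $u$. Baker's theorem controls the close approaches when there is one frequency. With several frequencies, the Subspace Theorem gives only $\log|u(n)|=n\log\rho_u+o(n)$ (see (G) below), and summing this leaves an error $o(N^2)$.

Luca and Manape [3] and Noubissie [4] bound the number of $n$ with $|u(n)|<\rho_u^{(1-\delta)n}$. The quantitative Subspace Theorem, as used in [3], bounds the number of large solutions by a high power of $1/\delta$. To control averages in this way one needs a power less than one.

There is an analogous problem for averages over finite groups of torsion points. Lind, Schmidt and Verbitskiy [5] solved it when the singular set has codimension at least two. Dimitrov [6] solved it for the full $N$-torsion subgroups, and derived a second proof from work of Habegger [7]. These results do not cover the orbits considered here.

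### 1.3 New results

A sequence $(s_n)$ is *tight* if the upper density of $\{n:|s_n|>T\}$ tends to $0$ as $T\to\infty$. For a quotient of polynomials $S=Q/P$, we set $|S|=\infty$ where $P=0$.

**Theorem 1.** Let $M$ and $x_0$ have real algebraic entries, and let $w$ be definable. Suppose that, for some $C>0$,
$$|w(x_n)|\le C\log\bigl(2+|S(x_n)|\bigr)\quad\text{for all large }n,\tag{1}$$
where $(S(x_n))$ is tight and one of the following holds:

* (a) $S=Q/P$ for polynomials $P,Q$ with real algebraic coefficients;
* (b) $M$ is diagonalisable over $\mathbb C$, and $S:\mathbb R^d\to\mathbb R$ is semialgebraic over the real algebraic numbers.

Then the $f_r$ are integrable and $\mathrm{MP}(w)=I(w)$.

The theorem of [1] is the case $S=0$. In case (a), tightness is a decidable comparison of growth rates (Section 5). Section 7 shows that tightness, algebraicity, and diagonalisability in (b) cannot be dropped. It also shows that the logarithm in (1) cannot be replaced by $(2+|S|)^\varepsilon$ for any $\varepsilon>0$.

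For transcendental initial data, the trivial necessary condition is also sufficient.

**Theorem 2.** Assume only that the eigenvalues of $M$ are algebraic. Let $x_0$ and the coefficients of $P,Q$ be arbitrary reals. Suppose that $w$ is definable and satisfies (1), with $S=Q/P$ and $(S(x_n))$ tight. Then $\mathrm{MP}(w)$ exists if and only if $w(x_n)=o(n)$. In that case the $f_r$ are integrable and $\mathrm{MP}(w)=I(w)$.

The method also gives the following two results.

**Corollary 3.** Let $u$ be a nonzero non-degenerate exponential polynomial with algebraic bases and coefficients. Number the bases so that $\lambda_1,\dots,\lambda_g$ are those with $|\lambda_j|=\rho_u$ and $\deg p_j=\kappa_u$. Let $c_j$ be the leading coefficient of $p_j$, and let $\mathbb G$ be the compact group topologically generated by $(\lambda_j/\rho_u)_{j\le g}$. Then the Haar integral $\mu=\int_{\mathbb G}\log|\sum_{j\le g} c_jz_j|\,dz$ is finite, and
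$$\prod_{\substack{1\le n\le N\\u(n)\ne0}}|u(n)|=\rho_u^{N(N+1)/2}\,(N!)^{\kappa_u}\,e^{\mu N+o(N)}.$$

For example, consider the odd integers
$$u(n)=65^n+2\operatorname{Re}(39+52i)^n+2\operatorname{Re}(25+60i)^n.$$
The numbers $(3+4i)/5$ and $(5+12i)/13$ are multiplicatively independent. So $\mu$ is the logarithmic Mahler measure of $1+X+X^{-1}+Y+Y^{-1}$, which vanishes along a curve in the torus. By Rogers and Zudilin [8], $\mu=\frac{15}{4\pi^2}L(E,2)$ for an elliptic curve $E$ of conductor $15$.

**Corollary 4.** Given rational $M,x_0$, polynomials $P_0,\dots,P_t$ over $\mathbb Q$ and rationals $b_1,\dots,b_t$, let
$$w=P_0+\sum_{i=1}^tb_i\log|P_i|,$$
where a logarithmic term is read as $0$ if its argument vanishes. It is decidable whether $\mathrm{MP}(w)$ exists. If it does, it can be computed to any prescribed precision.

All of these results rest on the following estimate.

**Theorem 5.** Let $\gamma_1,\dots,\gamma_g$ be algebraic numbers of modulus one such that $\gamma_j/\gamma_{j'}$ is not a root of unity for $j\ne j'$. Let $s\ge1$. There are $c\in(0,1)$ and $C>0$ with the following property. For every
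$$u(n)=\sum_{j=1}^g\sum_{l=0}^{s-1}a_{jl}n^l\gamma_j^n,\qquad a_{jl}\in\mathbb C,\qquad\|u\|:=\max|a_{jl}|>0,$$
every integer $W\ge3$ and every real $T$ with $(\log W)^3\le T\le W$,
$$\#\{0\le n<W:\ |u(n)|\le e^{-T}\|u\|\}\le C\,(W/T)^{1-c}.$$

## 2. Quoted results

Let $h$ be the absolute logarithmic Weil height. We use these standard facts [9]:

* $h(ab)\le h(a)+h(b)$, $\ h(a+b)\le h(a)+h(b)+\log2$, and $h(a^n)=|n|h(a)$.
* $h(a)>0$ unless $a$ is zero or a root of unity.
* A root of a monic polynomial with coefficients $a_i$ has height at most $\log2+\sum h(a_i)$.
* Liouville's inequality: $\bigl|\log|a|\bigr|\le[K:\mathbb Q]\,h(a)$ for nonzero $a$ in a number field $K\subset\mathbb C$.

We also use three deep theorems.

**(Z) Zero multiplicity** (Schmidt [10]). The number of integer zeros of a nonzero non-degenerate exponential polynomial over $\mathbb C$ is bounded in terms of $\sum_j(1+\deg p_j)$ alone.

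**(G) Growth** (Evertse, van der Poorten and Schlickewei; see [11, Appendix] and [12, Theorem 2]). Let $u$ be nonzero and non-degenerate, with algebraic bases and coefficients. For each $\varepsilon>0$, we have $|u(n)|\ge\rho_u^ne^{-\varepsilon n}$ for all large $n$.

**(B) Linear forms in logarithms** (Baker, Feldman, Waldschmidt, Matveev). Fix an algebraic $\alpha$ with $|\alpha|=1$ and an integer $D\geq 1$. There is $C>0$ such that
$$\log|\alpha^n-\beta|\ge-C\,h_0\log(2+|n|/h_0)$$
whenever $n\in\mathbb Z$, $\beta\ne\alpha^n$ is algebraic of degree at most $D$, and $h_0\ge\max(1,h(\beta))$.

Here is how (B) follows from the standard form in [13, Theorem 1.1]. Put $h^*=\max(1,h)$. For algebraic numbers of bounded degree and a nonzero form $\Lambda=\sum_{j=1}^3b_j\operatorname{Log}\alpha_j$ with integers $b_j$, $b_3\neq0$, that theorem gives
$$\log|\Lambda|\ge-C'\prod_{j=1}^3h^*(\alpha_j)\cdot\log\max\Bigl\{3,\ \max_j\frac{|b_j|h^*(\alpha_j)}{h^*(\alpha_3)}\Bigr\}.$$
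We may assume $|\alpha^n-\beta|<1/2$. Take
$$\Lambda=\operatorname{Log}(\beta\alpha^{-n})=b\operatorname{Log}(-1)-n\operatorname{Log}\alpha+\operatorname{Log}\beta,$$
where $|b|\le|n|+2$. Since $0<|\Lambda|\le2|\alpha^n-\beta|$, we get (B) with $h_0=h^*(\beta)$. The general case follows because $h_0\log(2+|n|/h_0)$ increases with $h_0$.

## 3. Small values: proof of Theorem 5

If there were too many small values, they would contain many dilates of one additive pattern. Each dilate gives an approximate linear relation among powers of the $\gamma_j$. Together these relations force a high power of some $\gamma_j/\gamma_{j'}$ to be very close to an algebraic number of small height, contradicting (B).

### 3.1 Two lemmas

The first lemma is a multi-parameter version of a Wronskian argument used for powers of polynomials by Reznick [14].

**Lemma 6.** Let $F\subset\Omega$ be fields of characteristic zero, let $k,g\ge1$, and put $J=\binom{g^k}{2}+1$. Let $y_{ij}\in\Omega^\times$, for $i\le k$ and $j\le g$, be such that $y_{ij}/y_{ij'}$ is transcendental over $F$ whenever $j\ne j'$. Then for some $q\in\{1,\dots,J\}^k$ the $g^k$ elements
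$$Y_\sigma(q)=\prod_{i=1}^ky_{i,\sigma(i)}^{\,q_i},\qquad\sigma:\{1,\dots,k\}\to\{1,\dots,g\},$$
are linearly independent over $F$.

*Proof.* The $F$-derivations of $\Omega$ form an $\Omega$-vector space. In characteristic zero, those that kill a given transcendental element form a proper subspace. A vector space over an infinite field is not a finite union of proper subspaces. Hence some $F$-derivation $\partial$ kills none of the ratios $y_{ij}/y_{ij'}$ with $j\neq j'$. The linear forms
$$\omega_\sigma(q)=\sum_iq_i\,\frac{\partial y_{i,\sigma(i)}}{y_{i,\sigma(i)}}\in\Omega[q_1,\dots,q_k]$$
are therefore pairwise distinct.

Define polynomials by $E_{0,\sigma}=1$ and $E_{t+1,\sigma}=\partial E_{t,\sigma}+\omega_\sigma E_{t,\sigma}$, where $\partial$ acts on coefficients. For integer vectors $q$,
$$\partial^tY_\sigma(q)=E_{t,\sigma}(q)\,Y_\sigma(q).$$
Moreover, $E_{t,\sigma}$ is $\omega_\sigma^t$ plus terms of degree less than $t$.

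Thus $\det(E_{t,\sigma})_{0\le t<g^k,\,\sigma}$ has degree at most $J-1$. Its homogeneous part of degree $J-1$ is the Vandermonde determinant of the $\omega_\sigma$, which is nonzero. So the determinant is nonzero at some $q\in\{1,\dots,J\}^k$. At this $q$ the Wronskian of the $Y_\sigma(q)$ is nonzero, and they are linearly independent over $F$. ∎

The second lemma is a variant of Szemerédi's cube lemma. Asymptotic notation refers to a sequence of instances with $H\to\infty$.

**Lemma 7.** Fix $k,J\ge1$. Let $B\subset\{0,\dots,H-1\}$ satisfy $|B|\ge H^{1-o(1)}$. For large $H$ there are integers $D_1,\dots,D_k$, with $H^{1/2}\le|D_i|<H$, such that for every $q\in\{1,\dots,J\}^k$:

* the integers $q_1D_1,\dots,q_kD_k$ are distinct;
* there is an integer $b_q$ with $b_q+q_iD_i\in B$ for all $i$.

*Proof.* Call a subset of $\{0,\dots,H-1\}$ *large* if it has $H^{1-o(1)}$ elements.

*Claim.* Fix $t$ and $v\in\{1,\dots,J\}^t$. Let $B_1,\dots,B_t$ be large, and let $\mathcal E$ be a set of $O(H^{1/2})$ integers. Then there is $D\notin\mathcal E$, with $|D|<H$, such that every $B_a\cap(B_a-v_aD)$ is large.

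The box $\{0,\dots,H-1\}^t$ meets at most $tJH^{t-1}$ cosets of $\mathbb Zv$, since the first point of a coset in the box has a coordinate less than $J$. Count the ordered pairs of points of $B_1\times\dots\times B_t$ that lie in a common coset. By Cauchy–Schwarz,
$$\sum_{|D|<H}\ \prod_{a=1}^t|B_a\cap(B_a-v_aD)|\ge\frac{\prod_a|B_a|^2}{tJH^{t-1}}=H^{t+1-o(1)}.$$
The $D\in\mathcal E$ contribute $O(H^{t+1/2})$. So the product is at least $H^{t-o(1)}$ for some $D\notin\mathcal E$. Each factor is at most $H$, and the claim follows.

Now set $B_q^{(0)}=B$ for all $q\in\{1,\dots,J\}^k$. At stage $i=1,\dots,k$, use the claim with $t=J^k$ to choose $D_i$ so that all the sets
$$B_q^{(i)}=B_q^{(i-1)}\cap\bigl(B_q^{(i-1)}-q_iD_i\bigr)$$
are large. In doing so, exclude the integers $D$ with $|D|<H^{1/2}$. Exclude also the boundedly many $D$ with $aD=a'D_{i'}$ for some $i'<i$ and $1\le a,a'\le J$. Any $b_q\in B_q^{(k)}$ has the required property. ∎

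### 3.2 Proof of Theorem 5

Normalise $\|u\|=1$. Put $k=gs$ and $K=\mathbb Q(\gamma_1,\dots,\gamma_g)$, and let
$$A=\{0\le n<W:|u(n)|\le e^{-T}\}.$$
Let $\Delta(n_1,\dots,n_k)$ be the determinant whose $i$th row is $(n_i^l\gamma_j^{n_i})_{j\le g,\,l<s}$.

Choose a column whose coefficient $a_{jl}$ has modulus one. Replacing it by $(u(n_i))_i$ does not change $|\Delta|$. Since $\log W\le T^{1/3}$, for large $T$ we get
$$|\Delta(n_1,\dots,n_k)|\le k!\,W^{sk}e^{-T}\le e^{-T/2}\qquad(n_1,\dots,n_k\in A).\tag{2}$$

**Step 1: short intervals.** *There are $\eta>0$ and $Z$, depending only on $s$ and the $\gamma_j$, such that for large $T$ every interval of length $\eta T$ contains at most $Z$ points of $A$.*

Let $n_i=b+t_i\in A$, with integers $b$ and $0\le t_i\le\eta T$. The binomial theorem and column operations give
$$\Delta(n_1,\dots,n_k)=(\gamma_1\cdots\gamma_g)^{sb}\Delta(t_1,\dots,t_k).$$
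The last determinant lies in $K$ and has height $O(1+\eta T)$. For small $\eta$ and large $T$, Liouville's inequality and (2) force it to vanish.

So the rows attached to the points of $A$ in the interval span a proper subspace of $\mathbb C^k$. These points are therefore zeros of a single nonzero exponential polynomial of the same form as $u$. Now apply (Z).

**Step 2: a sequence of counterexamples.** Suppose the theorem is false. For each integer $\nu\ge2$, choose $u,W,T$ such that
$$|A|>\nu X^{1-1/\nu},\qquad X:=W/T.$$
We usually suppress the index $\nu$. Asymptotic notation now refers to $\nu\to\infty$.

Since $|A|\to\infty$, we have $W\to\infty$ and hence $T\to\infty$. Step 1 gives $|A|=O(X)$, so $X\to\infty$. Put
$$L=\lceil T/(\log X)^2\rceil,\qquad H=\lceil W/L\rceil.$$
From $X\le W$ and $T\ge(\log W)^3$ we obtain
$$L\ge\log W,\qquad H\sim X(\log X)^2,\qquad L\log H=o(T).\tag{3}$$
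By Step 1, the set $B=\{\lfloor n/L\rfloor:n\in A\}\subset\{0,\dots,H-1\}$ has at least $|A|/Z\geq H^{1-o(1)}$ elements.

Apply Lemma 7 with $J=\binom{g^k}{2}+1$, discarding finitely many $\nu$. For each $q\in\{1,\dots,J\}^k$ we get $k$ distinct points
$$n_{q,i}=L(b_q+q_iD_i)+t_{q,i}\in A,\qquad0\le t_{q,i}<L.$$

**Step 3: approximate linear relations.** Put $y_{ij}=\gamma_j^{LD_i}$. These numbers do not depend on $q$. Let $\Sigma$ be the nonempty set of maps $\sigma:\{1,\dots,k\}\to\{1,\dots,g\}$ all of whose fibres have size $s$.

Laplace expansion along the $g$ blocks of $s$ columns, followed by Vandermonde's formula, gives
$$\Delta(n_{q,1},\dots,n_{q,k})=(\gamma_1\cdots\gamma_g)^{sLb_q}\sum_{\sigma\in\Sigma}c_{q,\sigma}\prod_iy_{i,\sigma(i)}^{\,q_i},$$
where
$$c_{q,\sigma}=\pm\prod_{\substack{i<i'\\\sigma(i)=\sigma(i')}}(n_{q,i'}-n_{q,i})\ \prod_i\gamma_{\sigma(i)}^{t_{q,i}}.$$
Each $c_{q,\sigma}$ is a nonzero element of $K$. Its height is $O(\log W+L)$, which is $O(L)$ by (3). By (2),
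$$\Bigl|\sum_{\sigma\in\Sigma}c_{q,\sigma}\prod_iy_{i,\sigma(i)}^{\,q_i}\Bigr|\le e^{-T/2}\qquad\text{for all }q\in\{1,\dots,J\}^k.\tag{4}$$

**Step 4: making the relations exact.** We use a version of Robinson's field of asymptotic numbers. Fix a non-principal ultrafilter $\mathcal U$ on the indices $\nu$. For a complex sequence $z=(z_\nu)$ let
$$v(z)=\lim_{\mathcal U}\frac{\log|z_\nu|}{T_\nu}\in[-\infty,\infty].$$
Since $T_\nu\to\infty$, we have $v(z+z')\le\max(v(z),v(z'))$. Hence $\mathcal O=\{z:v(z)\le0\}$ is a ring and $\mathfrak m=\{z:v(z)<0\}$ is an ideal of it.

If $v(z)=0$, the termwise inverse of $z$ (taken to be $0$ where $z_\nu=0$) lies in $\mathcal O$ and inverts $z$ modulo $\mathfrak m$. So $\Omega=\mathcal O/\mathfrak m$ is a field. It has characteristic zero, since nonzero constant sequences have $v=0$.

The sequences with $z_\nu\in K$ and $h(z_\nu)=O(L_\nu)$ form a ring closed under termwise inversion. By Liouville's inequality and $L=o(T)$, each of them lies in $\mathcal O$, and lies in $\mathfrak m$ only if $z_\nu=0$ for $\mathcal U$-almost all $\nu$. Their image is therefore a subfield $F\subset\Omega$.

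The sequences $c_{q,\sigma}$ define nonzero elements of $F$. The sequences $y_{ij}$ have modulus one, so they define nonzero elements of $\Omega$. By (4), the elements $Y_\sigma(q)$ of Lemma 6 are linearly dependent over $F$ for every $q\in\{1,\dots,J\}^k$. Hence some ratio $y_{ij}/y_{ij'}$ with $j\ne j'$ is algebraic over $F$. (If $g=1$, Lemma 6 already gives a contradiction.)

**Step 5: the contradiction.** Put $\alpha=\gamma_j/\gamma_{j'}$ and $n=LD_i$, so that $y_{ij}/y_{ij'}=\alpha^n$. Lift a monic equation for this element over $F$ to sequences. We get a fixed $\delta>0$, a fixed degree $\tau\ge1$, and monic polynomials $\Psi_\nu$ over $K$ of degree $\tau$, with coefficients of height $O(L)$, such that
$$|\Psi_\nu(\alpha^n)|\le e^{-\delta T}$$
for $\mathcal U$-almost all $\nu$. In particular this holds for infinitely many $\nu$.

For these $\nu$, some root $\beta$ of $\Psi_\nu$ satisfies
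$$|\alpha^n-\beta|\le e^{-\delta T/\tau},\qquad\deg\beta\le\tau[K:\mathbb Q],\qquad h(\beta)=O(L).\tag{5}$$
As $\alpha$ is not a root of unity, $h(\alpha)>0$. So $h(\alpha^n)\ge LH^{1/2}h(\alpha)$ exceeds $h(\beta)$ for large $\nu$, and $\alpha^n\ne\beta$.

Apply (B) with $h_0$ a large constant multiple of $L$. Since $|n|\le LH$, we get from (3) that
$$-\log|\alpha^n-\beta|\le O(L\log H)=o(T).$$
This contradicts (5). ∎

## 4. Uniform integrability

Call a real sequence $(a_n)$ *uniformly integrable* if
$$\lim_{T\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n<N}(|a_n|-T)^+=0.$$
Finitely many terms may be ignored. Bounded sequences are uniformly integrable. The property is preserved by finite linear combinations and by domination in absolute value.

For a nonzero exponential polynomial $u$, put
$$\ell_u(n)=\log^+\frac{G_u(n)}{|u(n)|}\in[0,\infty].$$

**Proposition 8.** Let $u$ be nonzero and non-degenerate, with algebraic bases and complex coefficients. Suppose that $0\le a_n\le\ell_u(n)$ for large $n$, and that $a_n=o(n)$. Then $(a_n)$ is uniformly integrable.

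If the coefficients of $u$ are also algebraic, then $\ell_u(n)=o(n)$, and $\ell_u$ is itself uniformly integrable.

*Proof.* The second assertion follows from the first and (G).

Write $\rho=\rho_u$ and $\kappa=\kappa_u$, and let $u_0(n)=\sum_{|\lambda_j|=\rho}p_j(n)(\lambda_j/\rho)^n$. There are $\eta\in(0,1)$ and $c_0>0$ such that, for large $n$,
$$|\rho^{-n}u(n)-u_0(n)|\le e^{-\eta n},\qquad\max_{|\lambda_j|=\rho}|p_j(n)|\ge c_0n^\kappa.$$
Fix $0<\varepsilon<\eta$. Choose $n_0\ge1$ so that these inequalities, and also $0\le a_n\le\min(\varepsilon n,\ell_u(n))$, hold for $n\ge n_0$. The implied constants below depend only on $u$.

Suppose $n\ge n_0$ and $a_n>T>0$. Then $T<\eta n$, so
$$|u_0(n)|\le n^\kappa e^{-T}+e^{-\eta n}\le2n^\kappa e^{-T}.\tag{6}$$

Let $T_0\le T\le N$ and put $W=\min(N,\lceil T^2\rceil)$. Here $T_0$ depends only on $u$, and is so large that
$$W\ge3,\qquad(\log W)^3\le T/2\le W,\qquad2W^\kappa\le c_0e^{T/2}.$$

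For an integer $b\ge n_0$, the function $t\mapsto u_0(b+t)$ has the form in Theorem 5, with $s=\kappa+1$ and bases independent of $b$. Its norm is at least $c_0b^\kappa$. For $0\le t<W$ we have $b+t\le bW$. So by (6), $a_{b+t}>T$ implies
$$|u_0(b+t)|\le e^{-T/2}\,\|u_0(b+\cdot)\|.$$
By Theorem 5, this holds for $O((W/T)^{1-c})$ values of $t$.

Covering $[n_0,N)$ by at most $2N/W$ such windows gives
$$\#\{n_0\le n<N:a_n>T\}\ll\frac NT\Bigl(\frac TW\Bigr)^c\ll\frac N{T^{1+c}}+\Bigl(\frac NT\Bigr)^{1-c}.$$
The set on the left is empty for $T\ge\varepsilon N$. Hence, for $T_1\ge T_0$ and large $N$,
$$\sum_{n_0\le n<N}(a_n-T_1)^+=\int_{T_1}^{\varepsilon N}\#\{n_0\le n<N:a_n>T\}\,dT\ll N\bigl(T_1^{-c}+\varepsilon^c\bigr).$$
Divide by $N$. Let $N\to\infty$, then $\varepsilon\to0$, and finally $T_1\to\infty$. ∎

## 5. Proofs of Theorems 1 and 2

Congruences are modulo $R$. By Weyl's theorem, $(\{n\theta\})_{n\equiv r}$ is equidistributed in $[0,1)^m$ for each $r$.

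### 5.1 Reduction to uniform integrability

**Lemma 9.** If $w$ is definable and $(w(x_n))$ is uniformly integrable, then the $f_r$ are integrable and $\mathrm{MP}(w)=I(w)$.

*Proof.* First let $w$ be bounded. This is the case treated in [1]; we include a proof valid for real data. The functions
$$f_{r,\tau}(z)=\sup_{t\ge\tau}w(X_r(t,z))$$
are bounded and definable, so they are Riemann integrable by cell decomposition. Weyl's theorem gives
$$\limsup_{N\to\infty}\frac1N\sum_{n<N}w(x_n)\le\frac1R\sum_r\int f_{r,\tau}.$$
As $\tau\to\infty$, the right side tends to $I(w)$ by dominated convergence. Applying the same argument to $-w$ gives $\mathrm{MP}(w)=I(w)$.

In general, the bounded case applied to $\min(|w|,T)$ gives
$$\frac1R\sum_r\int\min(|f_r|,T)\le\limsup_{N\to\infty}\frac1N\sum_{n<N}|w(x_n)|<\infty.$$
So the $f_r$ are integrable by monotone convergence.

Let $w_T=\max(-T,\min(w,T))$. Then $\mathrm{MP}(w_T)=I(w_T)\to I(w)$ as $T\to\infty$. Since $|w-w_T|=(|w|-T)^+$, uniform integrability gives $\mathrm{MP}(w)=I(w)$. ∎

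### 5.2 Polynomials along the orbit

Assume that the eigenvalues of $M$ are algebraic. For a polynomial $P$ and a residue $r$, we have
$$P(x_n)=u_{P,r}(n)\qquad(n\ge d,\ n\equiv r),$$
where $u_{P,r}$ is an exponential polynomial with bases in the group generated by the $|\lambda|$ and the $\mathbf e(\theta_i)$. This group is torsion-free and consists of algebraic numbers. So $u_{P,r}$ is either zero or non-degenerate with algebraic bases. Its coefficients are algebraic if $M$, $x_0$ and $P$ are algebraic.

If $u=u_{P,r}\ne0$, collecting the leading terms gives
$$u(n)/G_u(n)=\Phi_u(n\theta)+O(1/n)\tag{7}$$
for a nonzero trigonometric polynomial $\Phi_u$. The zero set of $\Phi_u$ has measure zero. By Weyl's theorem,
$$|u(n)|\ll G_u(n),\quad\text{and}\quad\bigl(G_u(n)/|u(n)|\bigr)\text{ is tight}.\tag{8}$$

**Lemma 10.** Suppose that $u=u_{P,r}\ne0$, and that $|Q(x_n)/P(x_n)|$ is bounded on a set of $n\equiv r$ of positive upper density. Then, for all large $n\equiv r$,
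$$\log\bigl(2+|Q(x_n)/P(x_n)|\bigr)\le\ell_u(n)+O(1).$$

*Proof.* Let $v=u_{Q,r}$. We may assume $v\ne0$. The ratio $G_v/G_u$ is either bounded or tends to infinity. By (8),
$$\frac{|v|}{|u|}\gg\frac{G_v}{G_u}\cdot\frac{|v|}{G_v},$$
and $G_v/|v|$ is tight. If $G_v/G_u\to\infty$, then $|v/u|$ could be bounded only on sets of density zero. Hence $G_v\ll G_u$, and so $|v/u|\ll G_u/|u|$. ∎

This argument and (8) also show that $Q/P$ is tight along the orbit exactly when, for every $r$, we have $u_{P,r}\ne0$ and either $u_{Q,r}=0$ or $G_{u_{Q,r}}\ll G_{u_{P,r}}$. For algebraic data, $R$, the $\mathbf e(\theta_i)$ and these exponential polynomials can be computed, using Masser's bound on multiplicative relations as in [1]. So tightness is decidable in case (a).

### 5.3 Proof of Theorems 1(a) and 2

Fix $r$. Tightness implies that $u=u_{P,r}$ is nonzero and that Lemma 10 applies. By (1), there is $C'$ such that
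$$|w(x_n)|\le C\ell_u(n)+C'\qquad\text{for large }n\equiv r.$$
Define $a_n=(|w(x_n)|-C')^+/C$ for $n\equiv r$, and $a_n=0$ otherwise. Then $0\le a_n\le\ell_u(n)$ for large $n$.

In Theorem 1(a), $a_n=o(n)$ by (G). In Theorem 2, the condition $w(x_n)=o(n)$ is necessary, and assuming it gives $a_n=o(n)$. In both cases $(a_n)$ is uniformly integrable by Proposition 8. Summing over $r$ shows that $(w(x_n))$ is uniformly integrable, and Lemma 9 applies. ∎

### 5.4 Proof of Theorem 1(b)

All polynomials in this proof have real algebraic coefficients.

**Comparison with rational functions.** The graph of $S$ is described by sign conditions on finitely many polynomials $\Psi(x,y)=\sum_i\Psi_i(x)y^i$. For each $x$, one of them vanishes at $y=S(x)$ without vanishing identically in $y$. Otherwise the graph would contain a vertical segment.

If $S(x)\ne0$, the terms $\Psi_i(x)S(x)^i$ of that polynomial sum to zero and are not all zero. So the two of largest modulus are nonzero, and their moduli are within a factor $\deg_y\Psi$ of each other.

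It follows that $\mathbb R^d$ is covered by finitely many semialgebraic sets $V$, on each of which either $S=0$, or
$$P_V\ne0\quad\text{and}\quad C_0^{-1}|S|^{k_V}\le|Q_V/P_V|\le C_0|S|^{k_V}.\tag{9}$$
Here $P_V,Q_V$ are polynomials, $k_V$ is a positive integer and $C_0$ is a constant. By quantifier elimination and subdivision, we may assume that each $V$ is defined by a conjunction of polynomial conditions $U=0$ or $U>0$.

**Frequency of visits.** *If $x_n\in V$ for infinitely many $n\equiv r$, then this holds on a set of $n\equiv r$ of positive density.* We follow the argument of Ouaknine and Worrell for ultimate positivity [15].

Consider a condition defining $V$, with polynomial $U$, and let $u=u_{U,r}$. If $u=0$, the condition holds for all large $n\equiv r$. Otherwise, since $M$ is diagonalisable,
$$u(n)=\rho_u^n\bigl(\Phi_u(n\theta)+O(e^{-\eta n})\bigr)$$
for some $\eta>0$. By (G), $|u(n)|\ge\rho_u^ne^{-\eta n/2}$ for large $n$. So the condition must be $U>0$, and $\operatorname{Re}\Phi_u(n\theta)>0$ at every sufficiently late visit with $n\equiv r$.

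The open subset of the torus on which all these functions $\operatorname{Re}\Phi_u$ are positive is therefore nonempty. They have a positive lower bound on some small ball. Every large $n\equiv r$ with $\{n\theta\}$ in that ball has $x_n\in V$. Weyl's theorem proves the assertion.

**Conclusion.** Take a pair $(V,r)$ with infinitely many visits, where $V$ satisfies (9). By tightness, $S(x_n)$ is bounded on a set of these visits of positive upper density. By (9), so is $Q_V(x_n)/P_V(x_n)$, and $u=u_{P_V,r}\ne0$. Lemma 10 and (9) give
$$\log(2+|S(x_n)|)\le\ell_u(n)+O(1)$$
for all large $n\equiv r$ with $x_n\in V$.

Thus, for large $n$, $|w(x_n)|$ is at most a constant plus $C$ times a finite sum of sequences $\ell_u(n)$. Each of these is uniformly integrable by Proposition 8. Lemma 9 completes the proof. ∎

## 6. Proofs of the corollaries

**Proof of Corollary 3.** The sequence $a_n=\log(|u(n)|/G_u(n))$ is defined for large $n$ and satisfies $-\ell_u(n)\le a_n\le O(1)$. By Proposition 8 it is uniformly integrable.

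We have $u(n)/G_u(n)=\sum_{j\le g}c_j(\lambda_j/\rho_u)^n+o(1)$. The powers of $(\lambda_j/\rho_u)_{j\le g}$ are equidistributed in $\mathbb G$, and $\xi\mapsto\max(\log|\xi|,-T)$ is uniformly continuous on $\mathbb C$. So the averages of $\max(a_n,-T)$ tend to
$$\int_{\mathbb G}\max\Bigl(\log\Bigl|\sum_jc_jz_j\Bigr|,-T\Bigr)dz.$$
Let $T\to\infty$. Uniform integrability and monotone convergence show that $\mu$ is finite and that the averages of $a_n$ tend to $\mu$. Adding $\sum_{n\le N}\log G_u(n)$ gives the formula. ∎

**Proof of Corollary 4.** For $i\ge1$ with $u_{P_i,r}\ne0$, let $\rho_{ir},\kappa_{ir},\Phi_{ir}$ be the associated data. Sums below range over such indices. Put
$$\alpha_r=\sum_ib_i\log\rho_{ir},\qquad\kappa_r=\sum_ib_i\kappa_{ir},\qquad\mu=\frac1R\sum_{i,r}b_i\int\log|\Phi_{ir}|.$$
By (G) and the preceding proof, applied on each residue class,
$$w(x_n)=P_0(x_n)+\alpha_rn+\kappa_r\log n+\varepsilon_n\qquad(n\equiv r,\ n\geq1),$$
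where $\varepsilon_n=o(n)$ and the averages of $\varepsilon_n$ tend to $\mu$. Also,
$$\sum_{1\le n<N,\ n\equiv r}\log n=\frac{N\log N-N}{R}+O(\log N).$$

We claim that $\mathrm{MP}(w)$ exists if and only if

1. every $\alpha_r$ is zero,
2. $\sum_r\kappa_r=0$, and
3. $\mathrm{MP}(P_0)$ exists.

The displayed formulas show that these conditions suffice, and that then $\mathrm{MP}(w)=\mathrm{MP}(P_0)+\mu$.

Conversely, suppose that $\mathrm{MP}(w)$ exists. Then $P_0(x_n)=-\alpha_rn+o(n)$ for $n\equiv r$. If $\alpha_r\ne0$, then (7) and (8), applied to $u=u_{P_0,r}$, force $G_u(n)=n$ and $\Phi_u\equiv-\alpha_r$. So $\alpha_r$ is algebraic. But $e^{\alpha_r}$ is algebraic too, contradicting the Hermite–Lindemann theorem. This proves condition 1.

The linear recurrence $U(N)=\sum_{n<N}P_0(x_n)$ now equals
$$-R^{-1}\Bigl(\sum_r\kappa_r\Bigr)N\log N+O(N).$$
A linear recurrence that is not eventually zero satisfies $0<\limsup|U(N)|/G_U(N)<\infty$, so it cannot have exact order $N\log N$. This proves condition 2, and condition 3 follows.

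Conditions 1 and 2 are decidable by arithmetic with algebraic numbers. By the theorem on polynomial weights in [1], condition 3 is decidable, and $\mathrm{MP}(P_0)$ is a computable rational when it exists.

It remains to approximate $\mu$. Each integral in it is the logarithmic Mahler measure $\mathsf m(\Psi)$ of a known nonzero polynomial $\Psi$ in $m$ variables with algebraic coefficients. Let $\delta$ be the sum of its partial degrees, and define $\Psi_n$ by
$$\Psi_n(z_1^n,\dots,z_m^n)=\prod_{\zeta_1^n=\dots=\zeta_m^n=1}\Psi(\zeta_1z_1,\dots,\zeta_mz_m).$$
Then $\mathsf m(\Psi_n)=n^m\mathsf m(\Psi)$, and the partial degrees of $\Psi_n$ sum to $n^{m-1}\delta$.

Mahler's inequality [16] states that $\mathsf m(\Psi)\le\log\|\Psi\|_1\le\mathsf m(\Psi)+\delta\log2$, where $\|\cdot\|_1$ is the sum of the moduli of the coefficients. Applied to $\Psi_n$, it gives
$$0\le n^{-m}\log\|\Psi_n\|_1-\mathsf m(\Psi)\le\frac{\delta\log2}{n}.$$
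So $\mu$ can be computed to any precision. ∎

## 7. The hypotheses are needed

**Tightness.** If $(S(x_n))$ is not tight, Markov's inequality shows that the averages of $\log(2+|S(x_n)|)$ are unbounded.

For the next two examples, let $\cos\varphi=3/5$ and $\sin\varphi=4/5$. Consider the rational system with orbit
$$x_n=(\cos n\varphi,\ \sin n\varphi,\ n,\ 1,\ 2^n).$$
Write $\xi_1,\dots,\xi_5$ for the coordinates and put $\chi=\max(0,4-|\xi_2\xi_3|)$. Since $\varphi/\pi$ is irrational, $\chi(x_n)=0$ on a set of density one. By Dirichlet's theorem, $n|\sin n\varphi|\le\pi$ infinitely often, and for those $n$ we have $\chi(x_n)\ge4-\pi$.

**The logarithm cannot be replaced by a power of $|S|$.** Let $w=\xi_3\chi$. For any integer $k\ge1$, the function $S=\xi_2^{-k}$ is tight along the orbit, and $|w|\le16|S|^{1/k}$. But $w(x_n)\ge(4-\pi)n$ infinitely often, so $\mathrm{MP}(w)$ does not exist.

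**Diagonalisability is needed in (b).** The continuous semialgebraic function $S=\xi_5\chi$ is tight along the orbit. The weight $w=\log(2+|S|)$ satisfies $w(x_n)\ge n\log2-O(1)$ infinitely often, so $\mathrm{MP}(w)$ does not exist.

**Algebraicity is needed.** Take instead a plane rotation by an angle $\varphi$ such that $\varphi/\pi$ is irrational and $|\sin n\varphi|<e^{-n}$ infinitely often, with $x_0=(1,0)$. Then $S=1/\xi_2$ is tight along the orbit. The weight $\log(2+|S|)$, set equal to $0$ where $\xi_2=0$, exceeds $n$ at $x_n$ infinitely often.

Finally, our proofs give no rate of convergence for the time averages, because (G) is ineffective. This does not affect Corollary 4, where the limit is computed from the integral.
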